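\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Everywhere regularity without the Harnack inequality]{Everywhere regularity of radial diffusion systems without the Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trokhimtchouk proved that bounded weak solutions of the system
$$
\vu_t-\Delta\left[\nabla\Phi(\vu)\right]=0
$$
are everywhere H\"older continuous when $\Phi$ is uniformly convex and radial. We give a short elementary proof. A singular point would produce, by rescaling, a nonconstant ancient solution whose norm attains its maximum at a H\"older rate, and testing with one Gaussian shows that no such solution exists. The proof uses neither De Giorgi--Nash--Moser theory nor higher integrability of the gradient.
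\end{abstract}

\maketitle
\noindent Mathematics Subject Classification: 35K40 $\cdot$ 35K55 $\cdot$ 35B65 $\cdot$ 35B53
\tableofcontents

\section{Introduction}
By the work of De Giorgi, Nash and Moser, uniform ellipticity is enough to make weak solutions of a \emph{scalar} equation in divergence form H\"older continuous. For quasilinear \emph{systems} one can in general expect continuity only outside a closed null set \cite{GiustiMiranda,GiaquintaGiusti,GiaquintaStruwe}, and additional structure is needed to show that this set is empty. Uhlenbeck \cite{Uhlenbeck} found such structure in elliptic systems whose coefficient depends on the norm of the gradient, and Wiegner \cite{Wiegner} found it in a class of strongly coupled parabolic systems.

Trokhimtchouk \cite{Trokhimtchouk} studied the \textbf{diffusion systems}
\begin{equation}\label{eq:system}
\vu_t-\Delta\left[\nabla\Phi(\vu)\right]=0,
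\end{equation}
where $\Phi\in C^2(\R^N)$ and, for some constants $0<\lambda\le\Lambda$,
\begin{equation}\label{eq:convex}
\lambda I\le A(z):=D^2\Phi(z)\le\Lambda I\quad\text{for all }z\in\R^N.
\end{equation}
His main theorem \cite[Theorem 5.3]{Trokhimtchouk} says that if $\Phi(z)=\phi(|z|)$, then bounded weak solutions have no interior singular points. His proof, the only one we know of, starts from the fact that $\Phi(\vu)$ is a subsolution of a scalar equation with measurable coefficients. It then combines the weak Harnack inequality for that equation, two-sided bounds for the solution of an adjoint problem, and two results of Giaquinta and Struwe \cite{GiaquintaStruwe}: a reverse H\"older inequality for $\nabla\vu$ and a local regularity criterion.

In this paper we prove the same theorem, under the same hypotheses, without the first three of these tools (Theorem \ref{thm:main}). The form of the fourth that we need has a short proof, which is included. Beyond the energy inequality and basic real analysis, we use only the Aubin--Lions lemma and the interior estimate for the heat equation.

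Two observations make this possible. The first is that one should rescale, not around a singular point, but around nearby Lebesgue points where $|\vu|$ is almost maximal. If the scales are chosen suitably, the limit is nonconstant and its norm attains its maximum $M$ at a H\"older rate. The second is that only values of the norm close to $M$ matter in ruling out such a limit. On these values the diffusivity $\phi''$ is almost constant, so an ordinary heat kernel can replace the theory of equations with measurable coefficients. The second observation is specific to \eqref{eq:system}, and we do not revisit the general entropy criterion with which \cite{Trokhimtchouk} also recovers Wiegner's theorem.

Several ingredients are borrowed. Section \ref{sec:partial} is the compactness method of Giusti and Miranda \cite{GiustiMiranda}; see \cite{GiaquintaGiusti} for parabolic systems. The computation in Section \ref{sec:entropy} is the one behind Theorem 5.1 and Lemma 5.2 of \cite{Trokhimtchouk}. Deducing regularity from a Liouville property goes back, for such systems, to Giaquinta and Ne\v{c}as \cite{GiaquintaNecas} and John \cite{John}. A related rescaling, with an ancient limit that is regular near its center, is used by Bai, Guo and Zhou \cite[\S 11.3]{BaiGuoZhou} for a different cross-diffusion system. Gaussians multiplied by a power of time are classical barriers; see Landis \cite{Landis}.

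We finish the introduction with notation. Points of $\R^n\times\R$ are written $X=(x,t)$, and $\Omega_T=\Omega\times(0,T)$ with $\Omega\subset\R^n$ open. We set
$$
Q(X,r):=B_r(x)\times(t-r^2,t),\qquad Q_r:=Q(0,r).
$$
The sign $\fint$ denotes an average in space and time, and the \textbf{excess} of $\vu$ is
$$
E(\vu,X,r):=\Big(\fint_{Q(X,r)}|\vu-\vu_{X,r}|^2\Big)^{1/2},\qquad \vu_{X,r}:=\fint_{Q(X,r)}\vu .
$$
We call $X$ a Lebesgue point of $\vu$ if $\fint_{Q(X,r)}|\vu-\vu(X)|^2\to0$ as $r\to0$. For $\vu\in L^2_{loc}$ almost every point has this property. A \textbf{weak solution} in an open set is a distributional solution with $\vu,\nabla\vu\in L^2_{loc}$. This includes the weak solutions of \cite{Trokhimtchouk}.

\section{Partial regularity of diffusion systems}\label{sec:partial}
In this section $\Phi$ need not be radial. The system \eqref{eq:system} can be written as $\vu_t=\Div(A(\vu)\nabla\vu)$. It is invariant under translations in $(x,t)$ and under the scaling $(x,t)\mapsto(rx,r^2t)$.

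We quote two textbook facts. The Aubin--Lions lemma \cite{Simon} says that, for a ball $B$ and a bounded interval $I$, a sequence that is bounded in $L^2(I;H^1(B))$ and has time derivatives bounded in $L^2(I;H^{-1}(B))$ is precompact in $L^2(B\times I)$. The interior estimate for the heat equation \cite[\S2.3.3]{Evans} says that if $h_t=a\Delta h$ in $Q_{2R}$ with a constant $a\in[\lambda,\Lambda]$, then
\begin{equation}\label{eq:heat}
\sup_{Q_R}\big(R|\nabla h|+R^2|h_t|\big)\le C(n,\lambda,\Lambda)\Big(\fint_{Q_{2R}}|h|^2\Big)^{1/2}.
\end{equation}

\begin{lemma}[Compactness]\label{lem:compact}
Let $A_k$ be measurable symmetric $N\times N$ matrix fields with $\lambda I\le A_k\le\Lambda I$. Let $\vw_k$ be weak solutions of $\partial_t\vw_k=\Div(A_k\nabla\vw_k)$ in $Q_{2R}$ that are bounded in $L^2(Q_{2R})$. Then a subsequence converges in $L^2(Q_R)$ and almost everywhere to some $\vw$. If $A_k\to A_\infty$ almost everywhere in $Q_R$ along this subsequence, then $\vw$ is a weak solution of $\vw_t=\Div(A_\infty\nabla\vw)$ in $Q_R$.
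\end{lemma}
\begin{proof}
Let $\zeta$ be a cutoff that equals one on $Q_R$ and vanishes near the bottom and the side of $Q_{2R}$. Testing with $\zeta^2\vw_k$ gives the usual energy inequality
$$
\iint_{Q_R}|\nabla\vw_k|^2\le\frac{C}{R^2}\iint_{Q_{2R}}|\vw_k|^2 .
$$
By the equation, $\partial_t\vw_k$ is then bounded in $L^2(-R^2,0;H^{-1}(B_R))$, and the Aubin--Lions lemma provides the subsequence. Along it $\nabla\vw_k\rightharpoonup\nabla\vw$ in $L^2(Q_R)$. If also $A_k\to A_\infty$ almost everywhere, then $A_k\nabla\vw_k\rightharpoonup A_\infty\nabla\vw$, because the $A_k$ are uniformly bounded.
\end{proof}

\begin{lemma}[Small excess]\label{lem:excess}
Given $K>0$ and $\alpha\in(0,1)$, there are $\eps,C>0$, depending only on $n,N,\Phi,K,\alpha$, with the following property. Let $\vu$ be a weak solution of \eqref{eq:system} in $\Omega_T$ with $|\vu|\le K$, let $X$ be a Lebesgue point, and let $Q(X,r)\subset\Omega_T$. If $E(\vu,X,r)\le\eps$, then
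\begin{equation}\label{eq:rate}
\fint_{Q(X,\sigma r)}|\vu-\vu(X)|\le C\sigma^\alpha\quad\text{for all }\sigma\in(0,1].
\end{equation}
\end{lemma}
\begin{proof}
We claim that there are $\theta\in(0,1/4)$ and $\eps>0$ such that, for all weak solutions in $Q_1$ bounded by $K$,
\begin{equation}\label{eq:decay}
E(\vu,0,1)\le\eps\quad\Longrightarrow\quad E(\vu,0,\theta)\le\theta^\alpha E(\vu,0,1).
\end{equation}
Suppose that for a given $\theta$ no $\eps$ works. Then there are solutions $\vu_k$, bounded by $K$, with $0<\eps_k:=E(\vu_k,0,1)\to0$ and $E(\vu_k,0,\theta)>\theta^\alpha\eps_k$. Along a subsequence, their averages $c_k$ over $Q_1$ converge to some $c$, and $\vu_k\to c$ almost everywhere. Apply Lemma \ref{lem:compact} to $\vw_k=(\vu_k-c_k)/\eps_k$ and $A_k=A(\vu_k)$. The limit satisfies
$$
\vw_t=A(c)\Delta\vw\ \text{ in }Q_{1/2},\qquad \iint_{Q_{1/2}}|\vw|^2\le|Q_1|,\qquad E(\vw,0,\theta)\ge\theta^\alpha .
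$$
In an orthonormal eigenbasis of $A(c)$ each component of $\vw$ solves a heat equation. Hence \eqref{eq:heat} gives $E(\vw,0,\theta)\le C_0\theta$ with $C_0=C_0(n,\lambda,\Lambda)$. This is a contradiction if $\theta$ is so small that $C_0\theta<\theta^\alpha$, and the claim follows.

Rescaling and iterating \eqref{eq:decay} gives $E(\vu,X,\theta^jr)\le\theta^{j\alpha}\eps$ for all $j\ge0$. The averages $m_j=\vu_{X,\theta^jr}$ therefore satisfy $|m_{j+1}-m_j|\le\theta^{-n-2}\theta^{j\alpha}\eps$. They converge to $\vu(X)$, so $|m_j-\vu(X)|\le C\theta^{j\alpha}$. This proves \eqref{eq:rate} for $\sigma=\theta^j$, and hence, with a larger $C$, for $\theta^{j+1}<\sigma\le\theta^j$.
\end{proof}

\section{Radial diffusion systems}\label{sec:entropy}
From now on $\Phi(z)=\phi(|z|)$. For $z\ne0$ the matrix $A(z)$ acts as multiplication by $\phi''(|z|)$ on the line $\R z$ and by $\phi'(|z|)/|z|$ on its orthogonal complement. Both numbers lie in $[\lambda,\Lambda]$, and $\phi''$ is continuous. The Hessian of every radial function splits in the same way, and this yields a family of scalar inequalities.

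\begin{lemma}[Radial entropies]\label{lem:entropy}
Let $f\in C^2([0,\infty))$ be convex and vanish near $0$, with $f''$ bounded. Set $g(\rho)=\int_0^\rho f'\phi''$. Then every weak solution of \eqref{eq:system} satisfies, in the sense of distributions,
\begin{equation}\label{eq:entropy}
\partial_t\big[f(|\vu|)\big]\le\Delta\big[g(|\vu|)\big].
\end{equation}
\end{lemma}
\begin{proof}
The function $\Gamma(z)=f(|z|)$ is convex and has a bounded continuous Hessian. We have
$$
\partial_t\big[\Gamma(\vu)\big]=\sum_{i=1}^n\big(\nabla\Gamma(\vu)\cdot A(\vu)\vu_{x_i}\big)_{x_i}-\sum_{i=1}^n\vu_{x_i}\cdot D^2\Gamma(\vu)A(\vu)\vu_{x_i}.
$$
To see this, mollify the system in $(x,t)$, multiply by $\nabla\Gamma$ evaluated at the mollified solution, and pass to the limit. This is allowed because the mollifications of $\vu$, $\nabla\vu$ and $A(\vu)\nabla\vu$ converge in $L^2_{loc}$.

The matrices $D^2\Gamma(z)$ and $A(z)$ are nonnegative and have a common orthonormal eigenbasis, so the second sum is nonnegative. Moreover $A(z)\nabla\Gamma(z)=\phi''(|z|)f'(|z|)\,z/|z|$ is the gradient of $g(|z|)$, so the first sum equals $\Delta[g(|\vu|)]$.
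\end{proof}

\section{The rigidity lemma}
The next lemma is a strong maximum principle for the norm of a solution. It has an elementary proof because the maximum is assumed to be attained at a definite rate. If $\phi''$ were constant, Gaussian averages of the gap $f(M)-f(|\vw|)$ could only increase as the Gaussian concentrates at the origin. If $\phi''$ is almost constant on the relevant range, they can decay, but only like a small power, and this is slower than the assumed rate.

\begin{lemma}[Rigidity]\label{lem:rigidity}
Let $\vw$ be a weak solution of \eqref{eq:system} in $\R^n\times(-\infty,0)$ with $|\vw|\le M$. Suppose that for some $\alpha,C>0$
\begin{equation}\label{eq:touch}
\fint_{Q_r}\big(M-|\vw|\big)\le Cr^\alpha\quad\text{for all }r\in(0,1].
\end{equation}
Then $\vw$ is constant.
\end{lemma}
\begin{proof}
We may assume that $M>0$. Put $\beta=\alpha/4$. Since $\phi''$ is continuous and positive, there are $\ell\in(0,M)$ and $b>0$ such that
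$$
b\le\phi''\le\Big(1+\frac{2\beta}{n}\Big)b\quad\text{on }[\ell,M].
$$
Take $f,g$ as in Lemma \ref{lem:entropy}, with $f=0$ on $[0,\ell]$ and $f'>0$ on $(\ell,\infty)$, and define the bounded functions
$$
p:=f(M)-f(|\vw|)=\int_{|\vw|}^Mf',\qquad q:=g(M)-g(|\vw|)=\int_{|\vw|}^Mf'\phi'' .
$$
By Lemma \ref{lem:entropy} and the choice of $\ell$,
\begin{equation}\label{eq:pq}
p_t\ge\Delta q,\qquad 0\le q-bp\le\frac{2\beta b}{n}\,p,\qquad 0\le p\le f'(M)\big(M-|\vw|\big).
\end{equation}
For $s>0$ let
$$
G(x,s):=s^{-n/2}e^{-|x|^2/(4bs)},\qquad J(s):=\int_{\R^n}p(x,-s)\,G(x,s)\dd x .
$$
We show that $s^{-\beta}J(s)$ is nonincreasing, then that it is integrable with respect to $\mathrm{d}s/s$, and then we conclude.

\smallskip
\noindent\emph{Step 1}.
The Gaussian satisfies
$$
G_s=b\Delta G,\qquad \Delta G=\Big(\frac{|x|^2}{4b^2s^2}-\frac{n}{2bs}\Big)G\ge-\frac{n}{2bs}\,G .
$$
Test $p_t\ge\Delta q$ with $\eta(-t)G(x,-t)$, where $0\le\eta\in C_c^\infty(0,\infty)$. This is permitted because $p$ and $q$ are bounded, while $G$ and its derivatives decay rapidly in $x$. With $p$ and $q$ evaluated at $(x,-s)$, we obtain from \eqref{eq:pq}, in the sense of distributions on $(0,\infty)$,
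$$
J'(s)\le-\int_{\R^n}(q-bp)\,\Delta G\dd x\le\frac{n}{2bs}\int_{\R^n}(q-bp)\,G\dd x\le\frac{\beta}{s}\,J(s).
$$
Thus $s^{-\beta}J(s)$ agrees almost everywhere with a nonincreasing function.

\smallskip
\noindent\emph{Step 2}.
The function $|t|^{-1-\beta}G(x,|t|)$ is bounded on $Q_1\setminus Q_{1/2}$. By scaling, it is at most $Cr^{-n-2-2\beta}$ on $Q_r\setminus Q_{r/2}$ for every $r>0$. We sum over $r=2^j$ and use \eqref{eq:touch} and \eqref{eq:pq}:
$$
\int_0^\infty s^{-\beta}J(s)\,\frac{\mathrm{d}s}{s}\le C\sum_{j\in\mathbb Z}2^{-2\beta j}\fint_{Q_{2^j}}p\le C\sum_{j\in\mathbb Z}2^{-2\beta j}\min\{1,2^{\alpha j}\}.
$$
The last sum is finite because $0<2\beta<\alpha$.

\smallskip
\noindent\emph{Step 3}.
A nonnegative nonincreasing function that is integrable with respect to $\mathrm{d}s/s$ near $0$ vanishes identically. Hence $p=0$, that is, $|\vw|=M$ almost everywhere. Then $\nabla\Phi(\vw)=a\vw$ with the constant $a=\phi'(M)/M$, and \eqref{eq:system} becomes $\vw_t=a\Delta\vw$. Since $\vw$ is bounded, letting $R\to\infty$ in \eqref{eq:heat} shows that it is constant.
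\end{proof}

\section{Everywhere regularity of radial diffusion systems}
It remains to show that a singular point would produce a nonconstant solution satisfying \eqref{eq:touch}. We rescale where the excess is exactly $\eps/2$. This value is small enough for Lemma \ref{lem:excess} to apply, and it keeps the limit from being constant.

\begin{theorem}[Everywhere regularity]\label{thm:main}
Let $\Phi(z)=\phi(|z|)$ belong to $C^2(\R^N)$ and satisfy \eqref{eq:convex}. Let $\vu$ be a bounded weak solution of \eqref{eq:system} in $\Omega_T$. Then, after a change on a null set, $\vu\in C^{\alpha,\alpha/2}_{loc}(\Omega_T)$ for every $\alpha\in(0,1)$.
\end{theorem}
\begin{proof}
Fix $\alpha$ and a bound $K$ for $|\vu|$, and take $\eps$ from Lemma \ref{lem:excess}. Let $X_0\in\Omega_T$. Note that $E(\vu,X,r)$ is continuous in $(X,r)$ as long as $r>0$ and $Q(X,r)\Subset\Omega_T$.

\smallskip
\noindent\emph{Step 1}.
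We show that $E(\vu,X_0,r)<\eps$ for some cylinder $Q(X_0,r)\Subset\Omega_T$. Suppose not, and let
$$
M:=\limsup_{X\to X_0}|\vu(X)|,
$$
where $X$ runs over Lebesgue points. For large $k$ we have $E(\vu,X_0,1/k)\ge\eps$. By continuity we can therefore choose Lebesgue points $X_k=(x_k,t_k)\to X_0$ with
$$
|\vu(X_k)|\to M,\qquad E(\vu,X_k,1/k)>\eps/2 .
$$
Since $E(\vu,X_k,r)\to0$ as $r\to0$, there is $r_k\in(0,1/k)$ with $E(\vu,X_k,r_k)=\eps/2$. Set
$$
\vw_k(x,t):=\vu(x_k+r_kx,\,t_k+r_k^2t).
$$
For each $R$ and all large $k$, this is a weak solution in $Q_{2R}$ bounded by $K$. We apply Lemma \ref{lem:compact} with $A_k=A(\vw_k)$ and take a diagonal subsequence. It converges, in $L^2(Q_R)$ for every $R$ and almost everywhere, to a weak solution $\vw$ of \eqref{eq:system} in $\R^n\times(-\infty,0)$. In particular
\begin{equation}\label{eq:nonconstant}
E(\vw,0,1)=\eps/2 .
\end{equation}
For fixed $R$ the cylinders $Q(X_k,Rr_k)$ shrink to $X_0$, so $|\vw|\le M$. Finally, Lemma \ref{lem:excess} applied to $Q(X_k,r_k)$ gives, for $0<\sigma\le1$,
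$$
\fint_{Q_\sigma}\big(M-|\vw|\big)=\lim_{k\to\infty}\fint_{Q(X_k,\sigma r_k)}\big(|\vu(X_k)|-|\vu|\big)\le C\sigma^\alpha .
$$
By Lemma \ref{lem:rigidity}, $\vw$ is constant. This contradicts \eqref{eq:nonconstant}.

\smallskip
\noindent\emph{Step 2}.
With $r$ from Step 1, we have $Q(X,r)\Subset\Omega_T$ and $E(\vu,X,r)<\eps$ for all $X$ in a neighborhood $U$ of $X_0$. Let $X=(x,t)$ and $Y=(y,\tau)$ be distinct Lebesgue points in $U$, with $\tau\le t$ and
$$
d:=\max\{|x-y|,|t-\tau|^{1/2}\}\le r/2 .
$$
Then $Q(Y,d)\subset Q(X,2d)$, so by \eqref{eq:rate}
$$
|\vu(X)-\vu(Y)|\le\fint_{Q(Y,d)}|\vu-\vu(Y)|+2^{n+2}\fint_{Q(X,2d)}|\vu-\vu(X)|\le C(d/r)^\alpha .
$$
Since almost every point is a Lebesgue point and $X_0$ was arbitrary, the theorem follows.
\end{proof}

\begin{remark}
Boundedness is assumed in the abstract of \cite{Trokhimtchouk} and in the proof of its Theorem 5.3, although the statement of that theorem omits the word. The assumption can be removed by quoting one scalar result: nonnegative weak subsolutions of $v_t=\Div(a\nabla v)$, with $a$ measurable and $\lambda\le a\le\Lambda$, are locally bounded \cite{Moser}. Indeed, let $\vu$ be any weak solution, and choose $f$ in Lemma \ref{lem:entropy} with $f'=1$ for large arguments. Then $v=f(|\vu|)$ is a Lipschitz function of $\vu$, and \eqref{eq:entropy} reads $v_t\le\Div(\phi''(|\vu|)\nabla v)$. So $v$, and with it $\vu$, is locally bounded, and Theorem \ref{thm:main} applies on every cylinder compactly contained in $\Omega_T$.
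\end{remark}

\begin{remark}
If $\Phi$ is smooth, Theorem \ref{thm:main} makes the coefficients $A(\vu)$ H\"older continuous. The usual bootstrap with linear Schauder estimates then gives the smoothness of $\vu$ noted in \cite{Trokhimtchouk}.
\end{remark}

\end{document}
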